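# A short, computer-free proof of the Bárány–Doerr partition theorem

Claude

*Autonomous unpublished manuscript*

## 1. The theorem and what is new

Let $B$ be the unit ball of an arbitrary norm on $\mathbb R^d$. For a sequence $v_1,v_2,\dots\in B$ and a set $J$ of indices, write
$$S_n(J)=\sum_{i\in J,\ i\le n}v_i .$$
Throughout, $\varepsilon=1/2048$, so $2+\varepsilon<2.0005$.

**Theorem.** For every finite or infinite sequence in $B$ and every $r\ge1$, the indices can be partitioned into classes $X_1,\dots,X_r$ such that, for all $n$ and $\ell$,
$$\Big\|S_n(X_\ell)-\frac1r\sum_{i\le n}v_i\Big\|\le(2+\varepsilon)d .$$

**Previous work.** Bárány and Grinberg [BG] proved the bound $d$ for $r=2$ by the method of floating variables. Doerr and Srivastav [DS] obtained $(r-1)d$ for general $r$. Bárány and Doerr [BD] proved the bound $2.0005\,d$. I know of no simpler proof than theirs.

The argument in [BD] constructs a weighted partition into two classes. The passage to $r$ classes, and the constant, are imported from the hypergraph colouring theory of [DS], with the remark that the proofs carry over to vectors. Later papers also quote the constant $2.0005$ [DF, LS].

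That constant comes from optimising over binary splitting trees. The proof in [DS] uses a general estimate for $r\ge2^{15}$ and a machine computation of the optimal tree for every smaller $r$. The worst value is about $2.00045$, at $r=909$. (I quote these details of [DS] from memory. Nothing below depends on them.)

**What is new.** I keep the two underlying ideas, floating variables [BG] and recursive splitting [DS], and simplify the analysis. The optimisation over trees is replaced by a scaling argument:

1. A short induction gives the constant $2+\frac18$.
2. Doubling the number of classes halves the excess over $2$. For multiples of $256$ the excess is therefore at most $\frac18\cdot\frac1{256}=\varepsilon$.
3. The induction leaves just enough room to attach the remainder modulo $256$, in two pieces.

Step 3 still involves a finite check, but it is printed in full and can be done by hand. The two-class lemma takes two short paragraphs, and no result of [BD], [BG] or [DS] is assumed. The contribution is the proof: I do not claim $2+\varepsilon$ as a numerical improvement.

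It suffices to treat finite sequences, since the infinite case then follows by König's lemma. So fix $v_1,\dots,v_N\in B$.

## 2. Splitting in two

**Lemma 1.** For every $J\subseteq[N]$ and $p\in[0,1]$ there is $I\subseteq J$ with $\|S_n(I)-pS_n(J)\|\le d$ for all $n$.

*Proof.* Start with $x_i=p$ for all $i\in J$. Call $x_i$ *fractional* if $0<x_i<1$. While more than $d$ coordinates are fractional, take the first $d+1$ of them. Their vectors are linearly dependent, so we can move these coordinates, keeping $\sum x_iv_i$ fixed, until one reaches $0$ or $1$. At the end, round the remaining coordinates arbitrarily and put $I=\{i:x_i=1\}$.

Fix $n$, and consider the first moment at which at most $d$ of the $x_i$ with $i\le n$ are fractional. All earlier moves involved only indices $i\le n$, so at this moment $\sum_{i\le n}x_iv_i=pS_n(J)$. Afterwards at most $d$ of these coordinates change, each by at most $1$ in total. ∎

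Let $C(m)$ be the least number such that every $J\subseteq[N]$ has a partition into $m$ classes $X$, each satisfying
$$\|S_n(X)-S_n(J)/m\|\le C(m)\,d\qquad\text{for all }n.$$
Then $C(1)=0$, and we must show $C(r)\le2+\varepsilon$.

To form $a+b$ classes, apply Lemma 1 with $p=a/(a+b)$. Then divide $I$ into $a$ classes and $J\setminus I$ into $b$ classes. The errors of $I$ and $J\setminus I$ are opposite vectors of norm at most $d$, and each is shared equally among the classes of that part. Hence
$$C(a+b)\le\max\Big\{C(a)+\frac1a,\ C(b)+\frac1b\Big\}.\tag{1}$$
Similarly, forming $m$ classes and halving each by Lemma 1 gives
$$C(2m)\le1+\tfrac12C(m).\tag{2}$$
The rest of the proof uses only (1), (2) and $C(1)=0$.

## 3. Slack and scaling

Define the *slack* of $m$ by $s(m)=2-C(m)-1/m$. Then $s(1)=1$, and (1) and (2) become
$$s(a+b)\ge\min\{s(a),s(b)\}-\frac1{a+b},\qquad s(2m)\ge\frac{s(m)}2.\tag{3}$$
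In particular $s(2^k)\ge2^{-k}$. Each entry below follows from earlier ones by a single use of (3), where $a$ is the largest power of two below $m$.

| $m$ | 3 | 5 | 7 | 9 | 11 | 21 | 27 | 35 | 37 | 43 | 71 | 171 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $s(m)\ge$ | $\frac16$ | $\frac1{20}$ | $\frac1{42}$ | $\frac1{72}$ | $\frac1{30}$ | $\frac1{420}$ | $-\frac1{270}$ | $\frac1{374}$ | $\frac1{237}$ | $\frac1{126}$ | $\frac1{650}$ | $\frac1{510}$ |

Numerical bounds for even numbers come from this list by doubling. For example, $s(56)\ge s(7)/8\ge1/336$. Note that $s(m)>0$ for all $m\le12$.

**Lemma 2.** For every positive integer $q\ne3,5$ we have $s(q)\ge\frac1q-\frac18$.

*Proof.* For $q\le12$ this follows from the values above. For $q\ge13$, write $q=a+b$, where $a\ge8$ is a power of two and $1\le b\le a$. By (3), it suffices to show that $s(a)$ and $s(b)$ are both at least $\frac2q-\frac18$.

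We have $s(a)\ge\frac1a\ge\frac2a-\frac18\ge\frac2q-\frac18$. If $b\ne3,5$, then $s(b)\ge\frac1b-\frac18\ge\frac2q-\frac18$ by induction. If $b\in\{3,5\}$, then $s(b)\ge\frac1{20}>\frac2{13}-\frac18$. ∎

This already proves the theorem with the constant $2+\frac18$.

To reach $2+\varepsilon$, say that $m$ is **good** if $s(m)+\varepsilon\ge0$, and that $m$ **fits** $t$ if $s(m)+\varepsilon\ge1/t$. By convention, $0$ is good and fits every $t$. A number that fits $t$ is good and fits everything larger than $t$. From (1) we get two rules.

- **(A)** If $a$ and $b$ both fit $a+b$, then $a+b$ is good.
- **(B)** If $r$ is a sum of two good numbers, then $C(r)\le2+\varepsilon$.

Lemma 2 and eight doublings give $s(256q)\ge\frac1{256q}-\varepsilon$. In other words,
$$256q\ \text{ fits itself whenever } q\ge1 \text{ and } q\ne3,5.\tag{4}$$

A number with slack at least $1/k$ fits every $t\ge2048k/(2048+k)$. We use the following instances.

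| slack at least | $\frac1{336}$ | $\frac1{512}$ | $\frac1{672}$ | $\frac1{1024}$ | $\frac1{1536}$ | $\frac1{1920}$ | $\frac1{3840}$ |
|---|---|---|---|---|---|---|---|
| fits | 289 | 410 | 512 | 683 | 878 | 991 | 1336 |

## 4. The remainder modulo 256

The first sentence of the next lemma is the main point. Parts (a) and (b) serve only for the two exceptions $q=3,5$ in (4).

**Lemma 3.** Every odd $L$ with $0<L<256$ can be written as $L=u+w$, where $u$ fits $256+u$ and $w$ is good. Moreover:

- (a) if $L<140$, then $w$ can be chosen to fit $512$;
- (b) if $L>140$, then $768+L$ is a sum of two good numbers.

*Proof.* **Case $L<140$.** Take $u\in\{1,3,\dots,11\}$ and $w=8j$ with $j\in\{0,1,\dots,12,14,16\}$. This covers every odd $L<140$ except four, for which we take $u+w$ to be
$$109=37+72,\quad111=37+74,\quad125=37+88,\quad127=56+71.$$
Each $u\ne56$ has slack at least $1/256$, and $56$ fits $289$. Each nonzero $w$ has slack at least $1/672$, so it fits $512$.

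**Case $L>140$, $L\ne141,143,253$.** Take $u\in\{86,96,128,171,176\}$. The first three have slack at least $1/256$. The last two have slack at least $1/512$, so they fit $410$. Thus each $u$ fits $256+u$.

We have $s(j)\ge1/(16+j)$ for $1\le j\le6$, and $s(j)\ge1/(64+j)$ for $1\le j\le12$. Adding a power of two to $j$ and using (A), we see that every $w$ in the left column below is good. The other entries are the ranges of $u+w$.

| $w$ | $u=86$ | $u=96$ | $u=128$ | $u=171$ | $u=176$ |
|---|---|---|---|---|---|
| 0–12 | | | | 171–183 | 176–188 |
| 16–22 | | | 144–150 | 187–193 | |
| 32–38 | | | | 203–209 | 208–214 |
| 64–76 | 150–162 | 160–172 | 192–204 | 235–247 | 240–252 |
| 128–140 | 214–226 | 224–236 | | | |

These ranges cover 144–252. Also $255=171+84$, and $84=4\cdot21$ is good.

For (b), it suffices to show that $768+u$ is good, which follows from (A):

- For $u=128,171,176$, both $768$ and $u$ have slack at least $1/1536$, so they fit $878$.
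- For $u=86,96$, write $768+u$ as $512+342$ or $512+352$. These summands have slack at least $1/1024$, so they fit $683$.

**Case $L=141,143,253$.** Take $u+w$ to be $1+140$, $3+140$ and $37+216$. Here $s(140)\ge1/1496$ and $s(216)\ge-1/2160$, so both values of $w$ are good.

For (b), write $768+L$ as
$$(768+140)+1,\qquad(768+140)+3,\qquad(704+296)+21.$$
The numbers $768$ and $140$ fit $878$. The numbers $704=64\cdot11$ and $296=8\cdot37$ have slack at least $1/1920$, so they fit $991$. Thus each bracket is good by (A), and $1$, $3$ and $21$ are good. ∎

**Proof of the theorem.** By (2) and induction, we may assume that $r$ is odd. Write $r=256q+L$ with $0<L<256$, and take $L=u+w$ from Lemma 3. By (B), it suffices to write $r$ as a sum of two good numbers.

- If $q\ne3,5$, use $r=(256q+u)+w$. For $q=0$ the bracket is the good number $u$. Otherwise it is good by (4) and (A).
- If $q\in\{3,5\}$ and $L<140$, use $r=(256+u)+(256(q-1)+w)$. Both brackets are good by (4), Lemma 3(a) and (A).
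- If $q=3$ and $L>140$, use Lemma 3(b).
- If $q=5$ and $L>140$, take $L-128=u'+w'$ from Lemma 3 and use $r=(1408+u')+w'$. The number $1408=128\cdot11$ has slack at least $1/3840$, so it fits itself. The bracket is then good by (A). ∎

## 5. The companion theorem on vector sets

The second theorem of [BD] follows in the same way. It is stated there with the constant $5$ and improved to $4.2$ in a remark.

**Corollary of the proof.** Let $V_1,\dots,V_N\subseteq B$ be finite sets with $|V_i|\ge r$, and let $\bar v_i$ be the mean of $V_i$. One can choose distinct $v_{i1},\dots,v_{ir}\in V_i$ for each $i$ so that, for all $n$ and $\ell$,
$$\Big\|\sum_{i\le n}(v_{i\ell}-\bar v_i)\Big\|\le4.2\,d.$$

*Proof.* We first modify Lemma 1, using the counting argument of [BD]. Given an integer $k\le\min_i|V_i|$, start with $x_{iv}=k/|V_i|$ for $v\in V_i$. While possible, take the shortest initial segment of the sets that contains $f>2d$ fractional coordinates. We move these coordinates while preserving $\sum_{i,v}x_{iv}v$ and every equation $\sum_vx_{iv}=k$.

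A set with one fractional coordinate has at least two, so this imposes at most $d+f/2<f$ linear conditions. We can therefore move until another coordinate reaches $0$ or $1$. At the end, round within each set, keeping its sum equal to $k$. The argument of Lemma 1 shows that the resulting $k$-element sets $U_i\subseteq V_i$ satisfy
$$\Big\|\sum_{i\le n}\Big(\sum_{v\in U_i}v-k\bar v_i\Big)\Big\|\le2d\qquad\text{for all }n.\tag{5}$$

Let $2d\,C'(m)$ be the best bound in the corollary when all sets have exactly $m$ elements and $m$ vectors are chosen from each. Then $C'(1)=0$. With (5) in place of Lemma 1, $C'$ satisfies (1) and (2), so Sections 3 and 4 apply to it.

Now apply (5) with $k=r$, and distribute each $U_i$ among the $r$ classes. The total error is at most $2d\,(C'(r)+1/r)$. For $r\le12$ this is at most $4d$, because the slack is positive. For $r\ge13$ it is at most $2d\,(2+\varepsilon+\frac1{13})<4.2\,d$. ∎
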